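# Radiative singlino masses, exotic Higgs decays and dark matter in the E₆ inspired SUSY models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inert singlinos of the $E_6$ inspired supersymmetric models with extra $U(1)_N$ gauge symmetry are examined beyond the tree level. These states have been thought to be lighter than 60–65 GeV and to have Higgs couplings fixed by their masses. We show that both statements fail at one loop, where the singlinos acquire Majorana masses that do not require electroweak symmetry breaking. The mass matrix is computed for arbitrary complex Yukawa and soft-mass matrices, and an optimal upper bound on its eigenvalues is derived. The bound grows linearly with the supersymmetry breaking scale, and the mass matrix and the Higgs coupling matrix become independent. As a result, singlinos of any mass can be consistent with the limit on invisible Higgs decays. A singlino with a mass of several hundred GeV can form cold dark matter without any extension of the field content.

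## 1. E₆ inspired SUSY models and the inert singlinos

The breakdown of $E_6$ can leave the Standard Model (SM) gauge group together with a factor $U(1)_N$ under which right-handed neutrinos are neutral [1, 2]. The resulting supersymmetric (SUSY) models contain three pairs of Higgs-like doublets and three SM singlets. The discrete $\tilde Z_2^H$ symmetry [3] separates $H_u$, $H_d$ and $S$, which develop vacuum expectation values (VEVs), from the inert superfields $H^u_a$, $H^d_a$ and $S_i$ ($a,i=1,2$). The relevant part of the superpotential is

$$
W=\lambda S(H_dH_u)+\lambda_{ab}S(H^d_aH^u_b)+f_{ia}S_i(H_dH^u_a)+\tilde f_{ia}S_i(H^d_aH_u)+h_t(H_uQ_3)u^c_3 . \tag{1}
$$

The omitted terms do not involve $S_i$. We write the VEVs of $S$, $H_d$ and $H_u$ as $s/\sqrt2$, $v_1/\sqrt2$ and $v_2/\sqrt2$, with $\tan\beta=v_2/v_1$ and $v=246$ GeV. The ordinary Higgsino mass is $\mu=\lambda s/\sqrt2$. In the basis where $\lambda_{ab}$ is diagonal and positive, the inert Higgsino masses are $\mu_a=\lambda_{aa}s/\sqrt2$.

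At tree level the inert singlinos $\chi_i$, the fermion components of $S_i$, obtain masses of order $f\tilde fv^2/\mu_a$. From this it was concluded in [4] that the two lightest inert neutralinos are lighter than 60–65 GeV and couple to the SM-like Higgs boson with strength $m_i/v$. The phenomenology of [5, 6] rests on these two properties. There the lightest SUSY particle (LSP) has to be lighter than 1 eV. The second singlino may weigh at most a few GeV, since otherwise it dominates the Higgs width. The same conclusions are maintained in the recent analysis [7], where six more superfields are added and the very light fermions are removed.

However, $S$ and $S_i$ have the same $U(1)_N$ charge, so the operator $\chi_i\chi_j(S^*)^2$ is gauge invariant. Once SUSY is broken, it gives a mass that survives at $v=0$. We compute this mass and find the upper bound that replaces the 60–65 GeV limit, Eq. (10). We also find the relation that replaces the proportionality between couplings and masses, Eq. (15).

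The closest earlier work is that of Ishikawa, Kitahara and Takimoto [8], who studied the nearly minimal SUSY SM, with one singlino and no extra $U(1)$. They observed that a Higgs–Higgsino loop can dominate the singlino mass while leaving its Higgs coupling almost unchanged. They used this to place dark matter on the Higgs resonance. The same loop is known as a threshold correction to gaugino masses [9]. The second loop that appears below has the topology of the radiative neutrino mass of [10]. To our knowledge neither loop has been included in the analysis of the inert singlinos.

## 2. One-loop mass matrix and upper bound on the singlino masses

We assume that the Higgsinos and all scalars other than the SM-like doublet are much heavier than $v$ and than the singlinos. The trilinear soft parameters are taken to be no larger in order of magnitude than the scalar masses. The loops can then be evaluated at zero external momentum and at $v=0$.

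Denoting the Higgsinos by $h$, the superpotential (1) gives

$$
-\mathcal L=\mu(h_dh_u)+\mu_a(h^d_ah^u_a)+f_{ia}\chi_i\big[(H_dh^u_a)+(h_dH^u_a)\big]+\tilde f_{ia}\chi_i\big[(h^d_aH_u)+(H^d_ah_u)\big]+\text{h.c.} \tag{2}
$$

The only other interactions of $\chi_i$ are those with the $Z'$ and its gaugino. The $Z'$ loop preserves chirality. The gaugino loop needs a scalar mass term $S_iS_j$, which is absent at $v=0$. Thus Eq. (2) generates the entire one-loop mass.

A Higgsino pair with mass $m$ and couplings $(h_dJ_u)+(J_dh_u)$ can be integrated out. This leaves the chirality-flipping term $-(J_dJ_u)\,m^*/(k^2+|m|^2)$ in $-\mathcal L$, where $k$ is the Euclidean momentum. Replacing the scalar bilinears by their VEVs and propagators, we obtain $-\mathcal L=\frac12M_{ij}\chi_i\chi_j+\text{h.c.}$ with

$$
M=-\big(fC\tilde f^{\,T}+\tilde fC^Tf^T\big), \tag{3}
$$

$$
C_{ab}=\delta_{ab}\left[\frac{v_1v_2}{2\mu_a}+\int\!\frac{d^4k}{(2\pi)^4}\frac{\mu_a\,D(k)}{k^2+\mu_a^2}\right]+\int\!\frac{d^4k}{(2\pi)^4}\frac{\mu^*D_{ab}(k)}{k^2+|\mu|^2}. \tag{4}
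$$

Here $D$ and $D_{ab}$ are the propagators $\langle(H_dH_u)\rangle$ and $\langle(H^d_bH^u_a)\rangle$, summed over the two $SU(2)_W$ components.

The ordinary doublets consist of the SM-like doublet $H$, which is massless in this approximation, and a doublet $H'$ of mass $m_A$. Suppressing the $SU(2)_W$ conjugation,

$$
H_u=H\sin\beta+H'\cos\beta,\qquad H_d^*=H\cos\beta-H'\sin\beta .
$$

Let $\mathcal M^2$ be the positive Hermitian mass matrix of the inert doublets $(H^u_1,H^u_2,H^{d*}_1,H^{d*}_2)$. Its off-diagonal $2\times2$ block $B$ comes from the soft terms $S(H^d_aH^u_b)$. Then

$$
D(k)=\sin2\beta\left[\frac1{k^2}-\frac1{k^2+m_A^2}\right],\qquad D_{ab}(k)=2\left[\frac1{k^2+\mathcal M^2}-\frac1{k^2}\right]_{a,\,b+2}. \tag{5}
$$

The subtraction in $D_{ab}$ is a multiple of the unit matrix and does not change the off-diagonal block. Both loops in Eq. (4) are therefore finite, and both reduce to

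$$
\int\!\frac{d^4k}{(2\pi)^4}\frac1{k^2+m_0^2}\left[\frac1{k^2}-\frac1{k^2+m^2}\right]=\frac{F(m^2/m_0^2)}{16\pi^2},\qquad F(x)=\int_0^\infty\!\!\frac{x\,dt}{(t+1)(t+x)}=\frac{x\ln x}{x-1}. \tag{6}
$$

The integral representation shows that $F$ is positive and increasing. Applying Eq. (6) to each eigenvalue of $\mathcal M^2$, we find

$$
\boxed{\;C_{ab}=\delta_{ab}\,\frac{v^2\sin2\beta}{4\mu_a}\,(1+r_a)-\frac{\mu^*}{8\pi^2}\left[F\!\left(\frac{\mathcal M^2}{|\mu|^2}\right)\right]_{a,\,b+2},\qquad r_a=\frac{\mu_a^2}{4\pi^2v^2}\,F\!\left(\frac{m_A^2}{\mu_a^2}\right).\;} \tag{7}
$$

There are two checks of Eqs. (3) and (7). Without the loops they reproduce the tree-level matrix of [5]. For one family with $|f|=|\tilde f|=g_Y/\sqrt2$, the $r_a$ term gives a mass $g_Y^2\mu_a\sin2\beta\,F/(16\pi^2)$, which is the known threshold correction to the bino mass [9].

The correction $r_a$ is positive and depends only on $\mu_a$ and $m_A$, so it cannot be switched off by a choice of the inert soft terms. The hierarchical Higgs spectrum discussed in [6] has $m_A\sim2|\mu|/\sin2\beta$, well into the multi-TeV range. For $m_A\ge5$ TeV one has $r_a>1$ as soon as $\mu_a>0.8$ TeV. The LHC already probes Higgsinos decaying into a light neutral fermion up to about 0.9 TeV [11]. Beyond this reach the loop is larger than the tree-level term.

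This does not signal a failure of perturbation theory. The loop and tree-level terms are the leading coefficients of two different operators, $\chi\chi$ and $\chi\chi H^\dagger H$. The terms neglected in Eq. (7) are ordinary higher-order corrections to each of these coefficients.

Suppose first that only family $a$ couples to the singlinos, through the columns $f_a$ and $\tilde f_a$. A unitary rotation of $\chi_i$ and an overall phase make these two vectors real. The eigenvalues of Eq. (3) then give

$$
m_{1,2}=|C_{aa}|\,|f_a|\,|\tilde f_a|\,(1\mp\cos\theta),\qquad\cos\theta=\frac{|f_a^\dagger\tilde f_a|}{|f_a||\tilde f_a|}, \tag{8}
$$

which extends a tree-level formula of [4]. One family is thus enough to make both singlinos massive.

In the general case $m_1+m_2$ is the trace norm $\|M\|_{\rm tr}$. With $\|f\|^2=\sum|f_{ia}|^2$, the triangle and Hölder inequalities give

$$
m_1+m_2\le2\,\|fC\tilde f^{\,T}\|_{\rm tr}\le2\,\|f\|\,\|\tilde f\|\,\|C\|_{\rm op}. \tag{9}
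$$

Let $m_-^2$ and $m_+^2$ be the smallest and largest eigenvalues of $\mathcal M^2$, and put $F_\pm=F(m_\pm^2/|\mu|^2)$. The spectrum of $F(\mathcal M^2/|\mu|^2)$ lies in $[F_-,F_+]$. Subtracting $(F_++F_-)/2$ times the unit matrix leaves the off-diagonal block unchanged and gives a matrix of norm $(F_+-F_-)/2$. The norm of the block cannot be larger than this. Hence

$$
\boxed{\;m_1+m_2\le\|f\|\,\|\tilde f\|\left[\frac{v^2\sin2\beta}{2}\max_a\frac{1+r_a}{\mu_a}+\frac{|\mu|}{8\pi^2}\,(F_+-F_-)\right].\;} \tag{10}
$$

This bound is optimal at fixed $\|f\|$, $\|\tilde f\|$, $\tan\beta$, $\mu$, $\mu_a$, $m_A$ and $m_\pm$. To attain it, couple the singlinos only to the family for which the maximum is reached. Give the scalars of that family the masses $m_\pm$ with maximal mixing, and choose the phase of $B$ so that both terms in $C_{aa}$ are positive. Equation (8) then turns (10) into an equality. For $\cos\theta=1$ the mass $m_2$ alone saturates the bound, while for $\cos\theta=0$ each singlino has half of it.

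Only the positivity of $\mathcal M^2$ was used here. Requiring the absence of deeper minima could reduce the last term, on which the examples below do not rely.

Since $F(x)\le\sqrt x$, the loop part of Eq. (10) never exceeds $\|f\|\|\tilde f\|(m_A\sin2\beta+m_+)/(8\pi^2)$. The singlinos therefore remain light if all scalars are near 1 TeV. On the other hand, the loop part grows linearly when all heavy masses are rescaled at fixed couplings. No bound of the order of the electroweak scale holds in general.

## 3. Renormalisation group flow and benchmark spectra

The tree-level limit of [4] followed from the requirement that the couplings stay perturbative up to the unification scale $M_X\simeq3\times10^{16}$ GeV. We now check that the couplings used below meet this requirement. We keep the Yukawa couplings in Eq. (1) and neglect the others.

Put $\Lambda=\sum|\lambda_{ab}|^2$, $\Phi=\|f\|^2$, $\tilde\Phi=\|\tilde f\|^2$ and $\tau=\ln(Q/Q_0)/(8\pi^2)$. The Yukawa part of each one-loop anomalous dimension is a positive matrix, which is bounded by its trace. For any flavour structure this gives

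$$
\begin{aligned}
d\ln|\lambda|^2/d\tau&=4|\lambda|^2+2\Lambda+\Phi+\tilde\Phi+3h_t^2-G,\\
d\ln\Lambda/d\tau&\le2|\lambda|^2+4\Lambda+\Phi+\tilde\Phi-G,\\
d\ln\Phi/d\tau&\le|\lambda|^2+\Lambda+4\Phi+2\tilde\Phi-G,\\
d\ln\tilde\Phi/d\tau&\le|\lambda|^2+\Lambda+2\Phi+4\tilde\Phi+3h_t^2-G,\\
d\ln h_t^2/d\tau&=6h_t^2+|\lambda|^2+\tilde\Phi-G_t .
\end{aligned} \tag{11}
$$

The gauge terms are [12]

$$
G=3g_2^2+\tfrac35g_1^2+\tfrac{19}{10}g_1'^2,\qquad G_t=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2+\tfrac3{10}g_1'^2 .
$$

Neither decreases with $Q$, because all one-loop gauge beta functions are non-negative.

We take $\tan\beta=2$ and $g_1'\simeq g_1$. The SM couplings then give $(h_t^2,G,G_t)\simeq(0.75,\,1.74,\,6.3)$ at $Q_0=10$ TeV and $(0.56,\,1.7,\,4.9)$ at $Q_0=1000$ TeV. Throughout this range $3h_t^2-G<0.55$ and $G_t-6h_t^2>1.5$. Up to $M_X$ one has $\tau<0.364$.

Let $y=\max(|\lambda|^2,\Lambda,\Phi,\tilde\Phi)$. As long as $h_t$ has not increased, Eqs. (11) imply $dy/d\tau\le y(8y+0.55)$, so that

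$$
\frac1{y(\tau)}+\frac8{0.55}\ge\left(\frac1{y(0)}+\frac8{0.55}\right)e^{-0.55\,\tau}. \tag{12}
$$

For $y(0)\le0.2$ this gives $y<0.7$. The last line of Eq. (11) is then smaller than $1.4-1.5<0$, so $h_t$ cannot start to increase. Thus every texture with $y(0)\le0.2$ has $y<0.7$ up to $M_X$ at one loop.

As benchmarks we choose

$$
\tan\beta=2,\qquad\lambda=\lambda_{22}=|f_2|=|\tilde f_2|=0.4,\qquad m_A=2\mu,\qquad B=0, \tag{13}
$$

with small couplings of the first inert family. With $F(4)=1.848$, Eqs. (7) and (8) give $m_1+m_2\simeq3.0\times10^{-3}\mu$. For $\cos\theta=1$ the heavier singlino exceeds 65 GeV once $\mu>22$ TeV. Two points are listed below.

| | $\mu=\mu_2$ | $M_{Z'}$ | $\cos\theta$ | $r_2$ | $m_1$ | $m_2$ | $m_2$ at tree level |
|---|---|---|---|---|---|---|---|
| A | 6 TeV | 8 TeV | 1 | 27.9 | 0 | 18.6 GeV | 0.65 GeV |
| B | 300 TeV | 400 TeV | 2/9 | $7.0\times10^4$ | 350 GeV | 550 GeV | 8 MeV |

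The tree-level mass of the lightest Higgs boson follows from the mass matrix of [2]:

$$
m_h^2\simeq M_Z^2\cos^22\beta+\frac{\lambda^2v^2}2\sin^22\beta+g_1'^2Q_H^2v^2-\frac{\lambda^4v^2}{g_1'^2Q_S^2}\left(1-\frac{m_A^2\sin^22\beta}{4\mu^2}+\frac{g_1'^2Q_HQ_S}{\lambda^2}\right)^2, \tag{14}
$$

where $Q_S=5/\sqrt{40}$ and $Q_H=-(3\cos^2\beta+2\sin^2\beta)/\sqrt{40}$. For the parameters (13) the last term is negligible and $m_h\simeq88$ GeV. This is close to the value in the minimal SUSY model at large $\tan\beta$. The stop parameters do not enter Eq. (7) and remain free to raise $m_h$ to 125 GeV.

The other soft masses are chosen so that all scalar masses squared are positive. As in [6], the electroweak scale is fine-tuned, and at point B strongly so.

## 4. Exotic Higgs decays and dark matter

The Higgs coupling $-\mathcal L=X_{ij}\,h\,\chi_i\chi_j+\text{h.c.}$ is obtained by the shift $v\to v+h$, so that $X=\frac12\,\partial M/\partial v$. The loop terms of Eq. (7) do not depend on $v$ and drop out. The $S$ admixture in $h$ adds a term of order $Mv/s^2$, which is of loop order relative to the tree-level coupling. For $B=0$ we therefore have

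$$
M=(1+r_1)N_1+(1+r_2)N_2,\qquad vX=N_1+N_2,\qquad N_a=-\frac{v^2\sin2\beta}{4\mu_a}\big(f_a\tilde f_a^{\,T}+\tilde f_af_a^T\big). \tag{15}
$$

The relation $X=M/v$ used in [4–6] is the limit $r_a\to0$.

The correction $r_a$ is strictly increasing in $\mu_a$, because $\mu_a^2F(m_A^2/\mu_a^2)=m_A^2F(\mu_a^2/m_A^2)$. For $\mu_1\ne\mu_2$, Eqs. (15) can thus be inverted:

$$
N_1=\frac{(1+r_2)vX-M}{r_2-r_1},\qquad N_2=\frac{M-(1+r_1)vX}{r_2-r_1}. \tag{16}
$$

Any complex symmetric $2\times2$ matrix can be written as $U\,{\rm diag}(n_1,n_2)\,U^T$ with $U$ unitary and $n_i\ge0$. It then equals $x_+x_-^T+x_-x_+^T$, where $x_\pm=U(\sqrt{n_1},\pm i\sqrt{n_2})^T/\sqrt2$. Hence any $N_a$ is realised by couplings with

$$
|f_a||\tilde f_a|=\frac{2\mu_a\|N_a\|_{\rm tr}}{v^2\sin2\beta}.
$$

It follows that **every pair of complex symmetric matrices $M$ and $X$ can be obtained**, subject only to the perturbativity of these couplings.

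If one family dominates, or if $\mu_1=\mu_2$, then $X=M/[v(1+r)]$ for any texture. The partial widths of [5] become

$$
\Gamma(h\to\chi_i\chi_i)=\frac{m_h\,m_i^2}{4\pi v^2(1+r)^2}\left(1-\frac{4m_i^2}{m_h^2}\right)^{3/2}. \tag{17}
$$

The invisible branching ratio is below 10.7% [13]. With a SM width of 4.1 MeV, this limits the sum of the widths (17) to 0.49 MeV. For $r=0$, a singlino well below threshold would have to be lighter than 1.7 GeV.

The width (17) is largest at $m_i^2=m_h^2/10$. For arbitrary masses, therefore,

$$
\sum_i\Gamma(h\to\chi_i\chi_i)\le\left(\frac35\right)^{3/2}\frac{m_h^3}{20\pi v^2(1+r)^2}=\frac{0.24\ \text{GeV}}{(1+r)^2}. \tag{18}
$$

This is below the limit whenever $r>21.2$, which holds for $\mu_a\ge5.3$ TeV and $m_A\ge2\mu_a$. In that region invisible Higgs decays place no restriction on the singlino masses.

At point A the 18.6 GeV singlino gives $\Gamma=0.060$ MeV, a branching ratio of 1.4%. For the same mass, the relation $X=m/v$ would give 92%.

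To let this state decay, take the second family to couple only to $S_2$. Add $\mu_1=1.5$ TeV, $f_{i1}=0$, $\tilde f_{11}=10^{-3}$ and $\tilde f_{21}=0.1$. Since $N_1=0$, Eqs. (15) are unaffected. The off-diagonal $Z$ coupling, normalised as in [5], is

$$
|R_{Z12}|=\frac{v^2\sin^2\beta\,\tilde f_{11}\tilde f_{21}}{2\mu_1^2}\simeq10^{-6}.
$$

According to [5], this coupling corresponds to a lifetime of about 1 s at $m_2=1$ GeV, and the lifetime scales as $m_2^{-5}$. At point A it is therefore about $10^{-6}$ s or less, well before nucleosynthesis.

Alternatively, the choice $f_{21}=-\tilde f_{21}=0.2$ at the same $\mu_1$, where $r_1=4.0$, gives $N_1=-N_2$. The singlino then has $m_2=15.4$ GeV and no Higgs coupling at this order. We use point A only as a collider example and do not study the dark radiation carried by its massless LSP.

At point B both singlinos are heavy. We obtain the dark matter density through coannihilation with a light inert Higgsino, an idea applied to the bino in [14]. Let $\mu_1=(1+\Delta)m_1$ and, in the singlino mass basis, $f_{i1}=0$ and $\tilde f_{11}=\tilde f_{21}=\epsilon=2\times10^{-3}$. This light family is kept in the low-energy theory, while the singlino masses come from the heavy one. The state $\chi_2$ decays promptly into an inert Higgsino and a $W$, $Z$ or $h$.

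For $\delta=\mu_1-m_1\simeq16$ GeV, the mixing angle between $\chi_1$ and the Higgsino is $\vartheta\simeq\epsilon v\sin\beta/(2\delta)\simeq0.014$. Summed over nine fermion channels, the inert chargino width is

$$
\Gamma\simeq\frac{9\,\vartheta^2G_F^2\,\delta^5}{30\pi^3}\simeq3\times10^{-10}\ \text{GeV}.
$$

The Hubble rate at freeze-out is about $3\times10^{-16}$ GeV, so the singlino and the Higgsinos remain in chemical equilibrium with each other.

The annihilation of $\chi_1$ itself is negligible. In the standard treatment of coannihilation [15], the effective cross section is then the Higgsino one multiplied by $w^2$. Here $w$ is the equilibrium fraction of the eight Higgsino states among all ten. A pure Higgsino has $\Omega h^2\simeq0.10\,(\mu_1/\text{TeV})^2$ [16], so that

$$
\Omega_{\chi_1}h^2\simeq\frac{0.10}{I(\Delta)}\left(\frac{\mu_1}{\text{TeV}}\right)^2,\qquad I(\Delta)=\int_0^1\!du\;w^2\!\left(\frac{x_f}{u}\right),\qquad w(x)=\left[1+\frac{e^{x\Delta}}{4(1+\Delta)^{3/2}}\right]^{-1}, \tag{19}
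$$

where $x=m_1/T$ and $x_f\simeq25$.

At $\Delta=0$ one has $I=0.64$ and $\Omega_{\chi_1}h^2\simeq0.02$. The density increases continuously with $\Delta$. Simpson's rule gives $I\simeq0.149$ and $0.104$ at $\Delta=0.04$ and $0.05$, which correspond to $\Omega_{\chi_1}h^2\simeq0.09$ and $0.13$. The observed value 0.12 lies in this interval. Corrections to the freeze-out approximation only shift the required splitting.

With exact $\tilde Z_2^H$ symmetry the lightest ordinary neutralino is stable as well [3]. If it is a wino of about 1 TeV, it contributes $\Omega h^2\simeq0.02$ [16], and the singlino provides the rest.

The Higgs coupling of $\chi_1$ receives $m_1/[v(1+r_2)]\simeq2\times10^{-5}$ from the heavy family. Mixing with the light family adds

$$
-\frac{\epsilon^2v\sin^2\beta\;m_1}{2(\mu_1^2-m_1^2)}\simeq-1\times10^{-5}.
$$

The spin-independent cross section is

$$
\sigma_{SI}\simeq\frac{4f_N^2m_N^4\,|X_{11}|^2}{\pi v^2m_h^4}\simeq2.4\times10^{-42}\,|X_{11}|^2\ \text{cm}^2\lesssim3\times10^{-51}\ \text{cm}^2 \tag{20}
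$$

for $f_N=0.3$. This is more than three orders of magnitude below the LZ limit [17]. The inert Higgsinos have masses near 365 GeV, above the limits from the soft-lepton searches [18], which lie below 300 GeV. Their decays into soft leptons and missing energy are the collider signature of this scenario.

Thus the model defined by Eq. (1) does not require sub-eV fermions. Its lightest inert singlino can be five times heavier than the tree-level limit and can form most of the cold dark matter.
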